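\documentclass[global,twocolumn]{svjour}
\usepackage{amsmath}
\journalname{Applied Physics B}

\begin{document}

\title{The limit of thermoelectric temperature tuning of a diode laser}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how far a laser diode can be cooled, and so how far its wavelength can be pulled, with thermoelectric coolers (TECs), foam insulation and a real heatsink. For every number of stages we find the coldest network of TECs in the standard constant-property model. It is unique and follows from a one-parameter recursion. We then derive a temperature limit that holds for every geometry and for steady or periodic drive, and show that stacks with cooled shields approach it. For a typical material, a 1 W load and a 0.4 K/W heatsink, three stages give a drop of 96 K (24 nm at 0.25 nm/K), and no design gives more than 112 K (28 nm). These results are theoretical, and no laser was built.
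\end{abstract}

\section{Introduction}

Much of atomic physics is done with laser diodes made for other purposes, and the transition of interest often lies between the wavelengths on sale. Grating feedback in an external cavity diode laser (ECDL) closes a gap of a few nanometers. Larger gaps can be closed by cooling, which shifts a near-infrared diode by about 0.25 nm/K \cite{Wieman}.

Fletcher and Close \cite{FC} reached $-45^\circ$C, 65 K below room temperature, with two TECs, polystyrene and air-cooled heatsinks. This pulled a 782 nm diode to 766.7 nm. Ball et al.\ \cite{Ball} cooled a red diode for use at 626 nm. The coldest TEC-based ECDL we know of is that of Tobias et al.\ \cite{Tobias}, which reached $-64^\circ$C, a drop of over 85 K, with a three-stage module, water cooling and a rough vacuum. How much further the method can go has been left open. The design in \cite{FC} came from a numerical search over one of its two TECs.

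The theory of stacked TECs is old. Interstage temperatures were studied in \cite{OBrien,Rittner}, and equal coefficients of performance (COPs) in all stages is a familiar approximation. Single stages have been optimized with thermal resistances included \cite{Pettes}, and loaded stacks have been treated numerically \cite{Karimi,Wart}. We know of no proof of global optimality or uniqueness for a general number of stages.

The COP of an infinite one-dimensional cascade is also known \cite{Sherman,Snyder}. By itself it sets no lowest temperature, and its derivation does not cover pulsed currents \cite{Yang} or three-dimensional layouts \cite{Li}, both proposed as ways past single-stage limits. Bounds for arbitrary composites and contact shapes \cite{Bergman,Silk} concern the effective figure of merit in steady linear response.

This paper solves the design problem of \cite{FC} exactly, for any number of stages and any thermal connections between them (Result 1). It then gives a sharp limit for the whole system of coolers, insulation and heatsink, at finite temperature differences and in any geometry (Result 2). The second result uses the infinite-cascade factor of \cite{Sherman,Snyder} as a weight in the energy balance. Its treatment of shields adapts Bejan's variational principle for cooled insulation \cite{Bejan}.

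\section{The Anatomy of the Model}
\label{anatomy}

We keep the three components of \cite{FC}: coolers, insulation and enclosure. The diode sits in an isothermal mount at temperature $T_D$, and the room is at $T_R$.

\subsection{Cooling System}

A TEC has $n$ thermocouples. Its legs have shape factor $G=\text{area}/\text{length}$, Seebeck coefficients $\pm a$, resistivity $\rho$ and thermal conductivity $\kappa$. The figure of merit is $Z=a^2/\rho\kappa$. In Section \ref{TECs} the material properties are constant and the legs have insulated sides, as in \cite{FC}. Section \ref{insulation} removes both restrictions.

\subsection{Insulation}

A shell $\Omega$ separates the mount from the enclosure wall. We write $K$ for the thermal conductance of the shell when it is filled with foam of conductivity $k$:
\begin{equation}
K=k\min_\psi\int_\Omega|\nabla\psi|^2\,dV ,
\label{cap}
\end{equation}
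where $\psi=0$ on the mount and $\psi=1$ on the wall. Heat that reaches the mount by other routes, including the dissipation of the diode, is the direct load $Q_D>0$.

\subsection{Enclosure and Heatsink}

The wall is nowhere colder than a given $T_W\le T_R$, which may be the room temperature or the dew point. Heat is rejected to the room through a total thermal resistance $\Theta$.

\section{Thermoelectric coolers}
\label{TECs}

We first put the TEC equations in a form that makes stacks tractable. We then add the heatsink and optimize the whole network.

\subsection{A Thermal Model}

A TEC carrying current $i$ between faces at $T_C\le T_H$ absorbs $Q_{in}$ and delivers $Q_{out}$. Put $x=ZT$, $\Delta x=x_H-x_C$, $j=ai/\kappa G$ and $A=2n\kappa G/Z$. The standard equations \cite{FC,Goldsmid} become
\begin{equation}
\begin{split}
Q_{in}&=A\,(jx_C-j^2/2-\Delta x),\\
Q_{out}&=A\,(jx_H+j^2/2-\Delta x).
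\end{split}
\label{tec}
\end{equation}
They imply the second law,
\begin{equation}
Q_{out}/T_H\ge Q_{in}/T_C ,
\label{second}
\end{equation}
with strict inequality when $\Delta x>0$.

\subsection{Deriving the Stage Equations}

Define
\begin{equation}
\begin{gathered}
m=\sqrt{1+(x_C+x_H)/2}-1,\\
p=m+\frac{\Delta x}{2m},\qquad q=m-\frac{\Delta x}{2m}.
\end{gathered}
\end{equation}
Then $m=(p+q)/2$ and
\begin{equation}
x_C=m(2+q),\qquad x_H=m(2+p).
\label{param}
\end{equation}
Substitution in Equation \ref{tec} gives a perfect square:
\begin{equation}
q\,Q_{out}-p\,Q_{in}=Am\,(j-p+q)^2 .
\label{square}
\end{equation}
If $q>0$, it follows that $Q_{out}\ge\mu Q_{in}$, where $\mu=p/q$. Equality holds only at $j=p-q$, and there
\begin{equation}
Q_{in}=A\,(p-q)\,q\,(1+m).
\label{size}
\end{equation}
This is the classical point of maximum COP, with COP $=1/(\mu-1)$. If $q\le0$, Equations \ref{second} and \ref{square} force $Q_{in}\le0$, and we set $\mu=\infty$.

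For $q>0$ we also define
\begin{equation}
p^+=p\,\frac{1+m}{1+q},\qquad q^-=q\,\frac{1+m}{1+p},
\end{equation}
so that $q^-<q<p<p^+$ when $\Delta x>0$. Equation \ref{param} gives
\begin{equation}
x_H=q+p^++qp^+,\qquad x_C=p+q^-+pq^- .
\label{sym}
\end{equation}
Differentiating Equation \ref{param} gives
\[
(1+q)\,dx_H-(1+p)\,dx_C=(1+m)(q\,dp-p\,dq),
\]
and hence
\begin{equation}
d\ln\mu=\frac{dx_H}{qp^+}-\frac{dx_C}{pq^-}.
\label{dmu}
\end{equation}

Let $\sigma=\mu T_C/T_H$. It is continuous with values in $[1,\infty]$ and equals 1 at $\Delta x=0$. Since $qp^+<x_H$ and $pq^-<x_C$, Equation \ref{dmu} shows that $\sigma$ grows when the interval $[T_C,T_H]$ is enlarged. Combining Equations \ref{second} and \ref{square}, we find that at every current
\begin{equation}
Q_{out}/T_H\ge r\,Q_{in}/T_C\qquad(1\le r\le\sigma,\ r<\infty).
\label{key}
\end{equation}
The inequality is strict if $1<r<\sigma$.

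\subsection{Multi-stage Systems with a Real Heatsink}

Consider a \emph{network} of at most $N+1$ isothermal plates. One plate is the mount, which carries a total load $Q>0$. Another is the heatsink, at temperature $T_S$, which rejects $(T_S-T_R)/\Theta$. Any number of TECs with the same $Z$, of any sizes and currents, may join any pairs of plates. A TEC at zero current is a passive link.

Put $x_R=ZT_R$. For $0<s<x_R/2$, start from
\begin{equation}
q_N=s,\qquad x_N=x_R+s(x_R-s),
\label{start}
\end{equation}
and for $l=N,\dots,1$ compute
\begin{equation}
\begin{split}
p_l&=\sqrt{(1-q_l/2)^2+2x_l}-1-q_l/2,\\
m_l&=(p_l+q_l)/2,\\
x_{l-1}&=m_l(2+q_l),\\
q_{l-1}&=q_l(1+m_l)/(1+p_l).
\end{split}
\label{rec}
\end{equation}
Finally, put
\begin{equation}
Q(s)=\frac{s(x_R-s)}{Z\Theta}\prod_{l=1}^N\frac{q_l}{p_l}.
\label{load}
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Suppose that some such network holds the load $Q$ below room temperature. Then exactly one $s$ satisfies $Q(s)=Q$ and $x_0<x_R$, and the lowest mount temperature of any network is $x_0/Z$. It is attained only by the series stack with plates at $x_l/Z$, run at $j_l=p_l-q_l$ and sized by Equation \ref{size}. The COP of its stages strictly decreases from the cold end to the hot end.}
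\medskip

Here TECs in parallel between the same two plates count as one. The optimum fixes only $nG$ and $i/G$ in each stage, so $n$ remains free for matching a power supply. The next three subsections give the proof.

\subsection{Reduction to a Series Stack}
\label{reduce}

Fix $T_D<T_R$ and put $x_0=ZT_D$. Summing Equation \ref{second} over all TECs shows that $T_S>T_R$.

Assign a weight $\omega$ to each plate. If the plate is colder than the heatsink, $\omega$ is the least product of the factors $\sigma$ along a chain of plates of increasing temperature that leads from it to the heatsink. For the other plates $\omega=1$. Any two plates at $T_C\le T_H$ then satisfy
\begin{equation}
\omega_H\le\omega_C\le\sigma(T_C,T_H)\,\omega_H .
\label{weights}
\end{equation}
For $T_H\ge T_S$ this follows directly from the monotonicity of $\sigma$. For $T_H<T_S$, the right inequality follows by adding a step to a best chain from $T_H$. For the left one, take a best chain from $T_C$ and raise each of its temperatures below $T_H$ to $T_H$, which increases no factor. Equation \ref{weights} survives if all weights are capped at a large constant, so infinite weights can be treated as a limit.

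By Equations \ref{key} and \ref{weights}, every TEC obeys
\begin{equation}
\omega_HQ_{out}/T_H-\omega_CQ_{in}/T_C\ge0 .
\label{each}
\end{equation}
Sum over the TECs. The terms at each intermediate plate cancel by heat balance, leaving $(T_S-T_R)/\Theta T_S\ge\omega_DQ/T_D$. Therefore
\begin{equation}
Z\Theta Q\le F=(x_N-x_R)\prod_{l=1}^N\mu(x_{l-1},x_l)^{-1},
\label{F}
\end{equation}
where $x_0\le\dots\le x_N=ZT_S$ is a best chain from the mount, padded with steps of zero width if necessary. Conversely, any chain with $F>0$ defines a series stack that holds the load $F/Z\Theta$. It remains to maximize $F$.

\subsection{The Plate Temperatures}

A step with $q>0$ has $m<x_C/2$ and $p<2m$, so
\begin{equation}
x_H<x_C(1+x_C/2).
\label{bounded}
\end{equation}
The chains with $F>0$ thus form a bounded set, and a maximum exists whenever that set is not empty.

A maximizing chain has no step of zero width. Otherwise such a step would meet a step of positive width at some $x$. Write $x=2m_x+m_x^2$. By Equation \ref{dmu}, opening the empty step raises its $\ln\mu$ at the rate $1/m_x^2$. Shortening its neighbor lowers $\ln\mu$ at the rate $1/bc$, where $b\ne c$ and $b+c+bc=x$ by Equation \ref{sym}. Since $b+c>2\sqrt{bc}$, we have $bc<m_x^2$, and the exchange would increase $F$.

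The maximum is therefore a stationary point. At an inner plate, Equation \ref{dmu} gives $q_lp_l^+=q_{l+1}^-p_{l+1}$. By Equation \ref{sym}, the pairs $(q_l,p_l^+)$ and $(q_{l+1}^-,p_{l+1})$ then have equal sums as well as equal products. Both pairs are in increasing order, so
\begin{equation}
p_{l+1}=p_l^+,\qquad q_l=q_{l+1}^- .
\label{match}
\end{equation}
At the heatsink, stationarity gives $x_N-x_R=q_Np_N^+$, or equivalently
\begin{equation}
q_N+p_N^+=x_R .
\label{end}
\end{equation}
Solved from the hot end, these conditions are Equations \ref{start} and \ref{rec}, with $s=q_N<x_R/2$.

Conversely, every $s$ in $(0,x_R/2)$ generates a stationary chain. We need only check that $p_l>q_l$, which is equivalent to $x_l>q_l(2+q_l)$. This holds at $l=N$ because $s<x_R/2$. It passes to $l-1$ because $m_l>q_l>q_{l-1}$.

\subsection{Uniqueness}

Describe a stage by $p$ and $\nu=q/p<1$, and mark the next hotter stage with a prime. By Equation \ref{match}, $p'=p^+$, and $q'$ is the root in $(0,p')$ of $(p'+q')(2+q')=2x_H$. We show that $\nu'$ falls when $\nu$ falls or $p$ rises.

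First lower $\nu$ at fixed $p$. Then $q$ falls and $p'$ rises. By Equation \ref{sym}, the equation for $q'$ can be written
\[
(1+\nu')(2+\nu'p')=2(1+q+q/p').
\]
Its right side falls, and its left side increases with both $p'$ and $\nu'$. Hence $\nu'$ falls.

Next raise $p$ at fixed $\nu$. Then $\varepsilon=(p-q)/(2+p+q)$ rises. Equation \ref{match} reads $p'=p/(1-\varepsilon)$ and $q'=q(1+\varepsilon')$, so
\begin{equation}
\nu'=\nu(1-\varepsilon)(1+\varepsilon').
\label{nua}
\end{equation}
Put $\lambda=q/p'=\nu(1-\varepsilon)$. The identity $p(1-\varepsilon)-q(1+\varepsilon)=2\varepsilon$, applied to both stages, gives
\[
\frac{(1-\varepsilon)^2-\lambda(1+\varepsilon)}{\varepsilon}=\frac{2}{p'}
=\frac{1-\varepsilon'-\lambda(1+\varepsilon')^2}{\varepsilon'} .
\]
This rearranges to $(1-\lambda)(\varepsilon-\varepsilon'+\varepsilon\varepsilon')=\varepsilon\varepsilon'(\varepsilon+\lambda\varepsilon')$, so Equation \ref{nua} has the second form
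\begin{equation}
\frac{\nu'}{\nu}=1-\varepsilon'\,\frac{\varepsilon}{1-\nu+\nu\varepsilon}\,
\bigl[\varepsilon+\nu(1-\varepsilon)\varepsilon'\bigr].
\label{nub}
\end{equation}
If $\varepsilon'$ does not rise, $\nu'$ falls by Equation \ref{nua}. If $\varepsilon'$ rises, all three factors in Equation \ref{nub} rise, and $\nu'$ falls again. Equation \ref{nub} also shows that $\nu'<\nu$, which is the claim about the COP.

Now suppose that two stationary chains start from the same $x_0$. They must differ in $\nu_1$, since $x_0$ and $\nu_1$ determine the whole chain. For any stage,
\[
x_C=2m+\frac{2m^2\nu}{1+\nu},\quad p=\frac{2m}{1+\nu},\quad
x_H=x_C\,\frac{2+p}{2+\nu p}.
\]
A smaller $\nu$ with an equal or larger $x_C$ therefore gives larger $m$, $p$, $\varepsilon$ and $x_H$. By the two comparisons above, it also gives a smaller $\nu'$. By induction, the chain with the smaller $\nu_1$ has larger $m$, $p$ and $\varepsilon$ in its last stage. But
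\[
q+p^+=2m+p\varepsilon/(1-\varepsilon),
\]
so the two chains cannot both satisfy Equation \ref{end}. There is thus only one stationary chain, and it is the global maximum.

Let $\hat F(x_0)$ be this maximum, or zero if no chain has $F>0$. By Equation \ref{bounded}, $\hat F$ is continuous and vanishes for small $x_0$. It is strictly increasing where it is positive. Indeed, raising $x_0$, together with any plates that it overtakes, increases no $\sigma$ and so lowers $\prod\mu=(x_N/x_0)\prod\sigma$. The lowest temperature for the load $Q$ is therefore the unique root of $\hat F(x_0)=Z\Theta Q$, and exactly one $s$ belongs to it.

A network that attains this temperature must use all $N+1$ plates of the optimal chain, with equality in Equation \ref{each} for every TEC. A TEC that skips a plate has $1<\omega_C/\omega_H<\sigma$, because no shorter chain is optimal, and for it Equation \ref{each} is strict. Only neighboring plates can be joined, and Equation \ref{square} fixes their currents. This completes the proof of Result 1.

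\section{Insulation}
\label{insulation}

In a real laser the load grows as the mount cools, and some of the leak can be intercepted on warmer plates. Thermoelectric material could also be spread through the insulation, graded or pulsed. We now bound all of these options together.

\subsection{Thermal Loads and the General Limit}

Let the apparatus be a bounded body in which the temperature, current density $\mathbf J$, electrochemical field $\mathbf E$ and heat flux $\mathbf f$ obey
\begin{equation}
\begin{gathered}
\mathbf E=\rho\mathbf J+a\nabla T,\qquad
\mathbf f=Ta^{\mathsf T}\mathbf J-\kappa\nabla T,\\
c\,\partial_tT+\nabla\cdot\mathbf f=\mathbf J\cdot\mathbf E .
\end{gathered}
\label{pde}
\end{equation}
The heat capacity $c$ and the tensors $a$, $\rho$ and $\kappa$ may depend on position and temperature. Electrical insulators have $\mathbf J=0$. The fields are piecewise smooth, and $T$ and the normal heat flux are continuous at interfaces. Contact layers count as materials.

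We require $\kappa\ge k$ and, for all vectors $\mathbf J$ and $\mathbf v$,
\begin{equation}
(\mathbf J\cdot a\mathbf v)^2\le Z(T)\,(\mathbf J\cdot\rho\mathbf J)\,
\bigl(\mathbf v\cdot(\kappa-k)\mathbf v\bigr).
\label{material}
\end{equation}
Outside the shell, $k$ is replaced by zero in both conditions. For an isotropic material, Equation \ref{material} reads $a^2/\rho(\kappa-k)\le Z(T)$. The subtraction of $k$ credits a leg for the foam that it displaces. The envelope $Z(T)$ may be any positive continuous function for which $TZ(T)$ is non-decreasing.

We also allow the ideal elements of Section \ref{TECs}: isothermal plates, shields and straps, and TECs with insulated sides. They are taken to occupy negligible volume and do not count as part of $\Omega$.

On the outer surface of the apparatus, including its electrical leads, the heat outflow satisfies
\begin{equation}
\mathbf f\cdot\mathbf n\le h\max(T-T_R,0),\qquad \oint h\,dS\le1/\Theta ,
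\label{surface}
\end{equation}
with $h\ge0$. This covers any arrangement of heatsinks and any passive inflow of heat.

Define
\begin{equation}
\begin{gathered}
\gamma(T)=\frac{\sqrt{1+ZT}+1}{\sqrt{1+ZT}-1},\\
\varphi(T)=\exp\int_T^{T_R}\gamma(t)\,\frac{dt}{t},\\
D(T)=\int_{\min(T,T_W)}^{T_W}\sqrt{-\varphi'(t)}\,dt,\\
\Phi=\sup_{T>T_R}\varphi(T)(T-T_R).
\end{gathered}
\end{equation}
Here $\varphi$ is the heat multiplication factor of the infinite cascade \cite{Sherman,Snyder}. Since $\gamma>1$, the product $T\varphi$ decreases and $\Phi$ is finite. Let $T_*$ solve
\begin{equation}
Q_D\,\varphi(T_*)+K\,D(T_*)^2=\Phi/\Theta .
\label{limit}
\end{equation}
The left side decreases strictly from infinity to zero, so $T_*$ is unique.

\medskip\noindent\textbf{Result 2.} \emph{In every steady or periodic state of such an apparatus, the time average of $T_D$ is at least $T_*$. Every temperature in $(T_*,T_W)$ is held in steady state by some finite stack of TECs with cooled shields.}
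\medskip

To prove the bound, multiply the energy balance by $\varphi(T)$, and define $U$ by $\partial U/\partial T=c\varphi$. Using $\varphi'=-\gamma\varphi/T$, we obtain
\begin{equation}
\begin{split}
\partial_tU+\nabla\cdot(\varphi\mathbf f)=\varphi\Bigl[&\mathbf J\cdot\rho\mathbf J-(\gamma-1)\,\mathbf J\cdot a\nabla T\\
&+\frac{\gamma}{T}\,\nabla T\cdot\kappa\nabla T\Bigr].
\end{split}
\label{balance}
\end{equation}
The definition of $\gamma$ gives $(\gamma-1)^2Z=4\gamma/T$. By Equation \ref{material} and the inequality of arithmetic and geometric means,
\[
(\gamma-1)\,|\mathbf J\cdot a\nabla T|\le\mathbf J\cdot\rho\mathbf J+\frac{\gamma}{T}\,\nabla T\cdot(\kappa-k)\nabla T .
\]
The right side of Equation \ref{balance} is therefore non-negative everywhere. In the shell it is at least
\[
-k\varphi'\,|\nabla T|^2\ge k\,|\nabla D(T)|^2 .
\]
The function $D(T)$ equals $D(T_D)$ on the mount and zero on the wall. By Equation \ref{cap}, the integral of $k|\nabla D(T)|^2$ over the shell is at least $KD(T_D)^2$.

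Integrate Equation \ref{balance} over the apparatus and average over a period. The time derivative drops out. Interfaces and ideal conductors contribute nothing, because they conserve heat at a single value of $\varphi$. The direct load contributes $Q_D\varphi(T_D)$. By Equation \ref{surface}, the weighted outflow is at most $\Phi/\Theta$. Hence
\begin{equation}
\bigl\langle Q_D\varphi(T_D)+KD(T_D)^2\bigr\rangle\le\Phi/\Theta .
\end{equation}
Since $-\varphi'=\gamma\varphi/T$ is decreasing, both $\varphi$ and $D$ are convex. As $D\ge0$, so is $D^2$. Jensen's inequality now gives $\langle T_D\rangle\ge T_*$.

\subsection{Insulation Design}
\label{design}

We now construct the stack promised in Result 2. Given $T_*<T_D<T_W$, choose $T_S>T_R$ such that
\begin{equation}
Q_D\varphi(T_D)+KD(T_D)^2<\varphi(T_S)(T_S-T_R)/\Theta .
\label{slack}
\end{equation}
Place plates at $T_D=T_0<\dots<T_N=T_S$, including one at $T_M=T_W$, and put $\Delta T_l=T_l-T_{l-1}$.

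Build stage $l$ from a constant-property material whose $Z$ is the minimum of the envelope on $[T_{l-1},T_l]$, and run it at $j=p-q$. The temperature along its legs is a concave parabola whose slope at the hot end is proportional to $\Delta x-j^2/2=(p-q)q>0$. The legs thus stay within this interval and satisfy Equation \ref{material}. As the largest step tends to zero,
\[
\ln\mu_l=2\,\mathrm{artanh}\frac{\Delta x}{2m^2}=\frac{\gamma(T_l)\Delta T_l}{T_l}\,(1+o(1))
\]
uniformly in $l$. The products $w_l=\mu_{l+1}\cdots\mu_N$ therefore satisfy
\begin{equation}
\begin{split}
w_l&=\frac{\varphi(T_l)}{\varphi(T_S)}\,(1+o(1)),\\
w_{l-1}-w_l&=\frac{-\varphi'(T_l)\Delta T_l}{\varphi(T_S)}\,(1+o(1)).
\end{split}
\label{wlim}
\end{equation}

Fill the shell with foam. Put shields on level surfaces of the minimizer $\psi$ in Equation \ref{cap}, so that $\psi$ rises by $\theta_l$ across layer $l$, with $\theta_1+\dots+\theta_M=1$. Strap shield $l$ to plate $l$, and the wall to plate $M$. Only the heatsink exchanges heat with the room. Layer $l$ leaks $L_l=K\Delta T_l/\theta_l$ from plate $l$ to plate $l-1$, and $L_l=0$ for $l>M$.

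Let $Q_l$ be the heat absorbed by stage $l$. Heat balance on the plates gives $Q_1-L_1=Q_D$ and
\[
Q_{l+1}-L_{l+1}=\mu_l(Q_l-L_l)+(\mu_l-1)L_l .
\]
Every $Q_l$ is therefore positive, and Equation \ref{size} gives the size of each stage. The heatsink receives
\[
w_0Q_D+\sum_{l\le M}(w_{l-1}-w_l)L_l .
\]
Following \cite{Bejan}, take $\theta_l$ proportional to $\sqrt{(w_{l-1}-w_l)\Delta T_l}$. The rejected heat becomes
\begin{equation}
w_0Q_D+K\Bigl(\sum_{l\le M}\sqrt{(w_{l-1}-w_l)\Delta T_l}\Bigr)^2 .
\end{equation}
By Equation \ref{wlim}, this tends to the left side of Equation \ref{slack} divided by $\varphi(T_S)$. For a fine enough stack it is less than $(T_S-T_R)/\Theta$, and a resistor on the heatsink makes up the difference. This completes the proof of Result 2.

\subsection{Closed Forms}

For constant $Z$, put $u=1/(\sqrt{1+ZT}-1)$. Then
\[
T=\frac{1+2u}{Zu^2},\qquad \frac{d\ln\varphi}{dT}=-Zu^2,\qquad \varphi\propto u^2e^{2u}.
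\]
The derivative of $\varphi(T)(T-T_R)$ has the sign of $ZT_Ru-2$. The best heatsink temperature is thus
\begin{equation}
T_S=T_R+ZT_R^2/4,
\label{sink}
\end{equation}
whatever the load, the insulation or the value of $\Theta$.

Let $g(u)=e^u+\mathrm{Ei}(u)$, where Ei is the exponential integral, and let $u_W$ be the value of $u$ at $T_W$. Equation \ref{limit} becomes
\begin{equation}
Z\Theta Q_D\,u^2e^{2u}+4K\Theta\,[g(u)-g(u_W)]^2=e^{4/ZT_R}.
\label{closed}
\end{equation}
For a fixed total load $Q$ we set $K=0$ and $Q_D=Q$, and obtain
\begin{equation}
T_*=\frac{1+2u}{Zu^2},\qquad u=W\!\left(\frac{e^{2/ZT_R}}{\sqrt{Z\Theta Q}}\right),
\label{lambert}
\end{equation}
where $W$ is the Lambert function.

The stacks of Result 1 approach this limit quickly. Take $T_S$ from Equation \ref{sink}, and divide $\Lambda=\ln[\varphi(T_D)/\varphi(T_S)]$ equally among $N>\Lambda/2$ stages. Since $-d\ln\varphi/dx=u^2$ is convex in $x$, the midpoint rule gives $\Delta x/m^2\le\Lambda/N$ in each stage. Hence
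\begin{equation}
\prod_l\mu_l\le\Bigl(\frac{2N+\Lambda}{2N-\Lambda}\Bigr)^{N}
=e^{\Lambda+O(\Lambda^3/N^2)} .
\end{equation}
The infinite cascade has the factor $e^\Lambda$, so the $N$-stage optimum exceeds $T_*$ by $O(N^{-2})$.

\section{An Optimal Solid-State Ultracold Diode Laser}
\label{laser}

We evaluate the formulae for $T_R=300$ K, $\Theta=0.4$ K/W and $a=2\times10^{-4}$ V/K, values used in \cite{FC}. We take $\rho=10^{-3}\ \Omega$\,cm and $\kappa=0.015$ W/(cm\,K). These give $Z=1/375$ K$^{-1}$ and reproduce the 70 K unloaded single-stage drop quoted there.

\subsection{Cooling}

Table \ref{stages} lists the optima for $Q=1$ W, the upper end of the load estimated in \cite{FC}. Each finite row can be checked by inserting its $s$ in Equations \ref{start}--\ref{load}.

\begin{table}
\caption{The coldest networks for $Q=1$ W. The pull assumes 0.25 nm/K. The last row is Equation \ref{lambert}.}
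\label{stages}
\centering
\begin{tabular}{cccccc}
\hline
$N$ & $s$ & $T_D$ & $T_S-T_R$ & Power & Pull\\
 & & (K) & (K) & (W) & (nm)\\
\hline
1 & 0.02888 & 240.3 & 8.4 & 20 & 14.9\\
2 & 0.07946 & 214.9 & 21.5 & 53 & 21.3\\
3 & 0.1293 & 203.6 & 32.5 & 80 & 24.1\\
4 & 0.1706 & 198.0 & 40.3 & 100 & 25.5\\
6 & 0.2288 & 193.1 & 49.0 & 122 & 26.7\\
$\infty$ & -- & 188.3 & 60.0 & 149 & 27.9\\
\hline
\end{tabular}
\end{table}

No two-stage design, including that of \cite{FC}, can exceed a drop of about 85 K in this model. The three-stage optimum in Table \ref{three} gives 96 K. It draws 80 W, about the rating of the supply used in \cite{FC}. All further stages and changes of geometry together can add only 15 K.

\begin{table}
\caption{The optimal three-stage stack. It rejects 81.3 W.}
\label{three}
\centering
\begin{tabular}{cccccc}
\hline
Stage & $T_C$ & $T_H$ & $i/G$ & $nG$ & $Q_{in}$\\
 & (K) & (K) & (A/cm) & (cm) & (W)\\
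\hline
1 & 203.6 & 235.0 & 24.2 & 2.24 & 1.00\\
2 & 235.0 & 276.3 & 27.8 & 7.16 & 4.31\\
3 & 276.3 & 332.5 & 32.5 & 22.0 & 18.7\\
\hline
\end{tabular}
\end{table}

Equation \ref{lambert} also rules designs out. With this material a pull of 30 nm requires $\Theta Q<0.26$ K, and a pull of 40 nm requires $\Theta Q<0.015$ K.

\subsection{Insulation}

Now separate the load into $Q_D=0.2$ W and a leak with $K=0.01$ W/K, which is roughly that of a 2 cm mount in a 10 cm box of polystyrene. Let $T_W=T_R$.

Without shields the load is $Q_D+K(T_R-T_D)$, and Equation \ref{lambert} gives 193 K. With shields, Equation \ref{closed} gives $u=4.459$, so the stacks of Section \ref{design} approach 187 K.

Thermoelectric material distributed through the foam must be assessed with Equation \ref{material}. For $k=0.04$ W/(m\,K) this raises $Z$ to $Z/(1-k/\kappa)=1/365$ K$^{-1}$, and Equation \ref{closed} gives $u=4.390$, or 185 K. No arrangement of these materials, under steady or periodic drive, can hold the diode below 185 K on average. Shielded stacks come within 2 K of the best possible design.

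\subsection{Limits of the Model}

The tabulated temperatures are optimistic predictions. Real modules have contact resistances, their figure of merit falls at low temperature, and a heatsink at $87^\circ$C may exceed their rating. The three-stage commercial module in \cite{Tobias} held 79 K across its faces at a load of 1.3 W, whereas the stack in Table \ref{three} spans 129 K. Lowering $Z$ to $2\times10^{-3}$ K$^{-1}$ raises the 1 W limit from 188 K to 209 K. The pull is also smaller for red diodes, which tune at about 0.15 nm/K \cite{Tobias}. The bound in Result 2 remains valid with these losses, and it can be tightened by inserting a measured $Z(T)$.

\section{Conclusion}

We have found the unique coldest network of constant-property TECs for any number of stages, load and heatsink. We have also found the lowest mean temperature that a thermoelectric cooler of any geometry can maintain inside a given insulating shell, and shown that shielded stacks approach it. With the heatsink and load of Fletcher and Close, the model gives a pull of 24 nm for three stages and a ceiling of 28 nm, against the 15 nm that they measured.

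We have not improved on the measured temperatures of \cite{FC,Tobias}, which would take an experiment. The results show which stack such an experiment should start from and how much it can gain.

\end{document}
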